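\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\zj}[1]{\emptyset^{(#1)}}
\newcommand{\dz}[1]{\mathbf 0^{(#1)}}
\newcommand{\nil}{\langle\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{A halving theorem for degree spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the degree spectrum of a countable structure can be if it omits a finite jump of $\mathbf 0$. For $n\geq 1$, there is a structure with no $\dz n$-computable copy but with a copy computable in every degree not below $\dz m$ if and only if $m\geq 2n-1$. The main step is a halving theorem: a structure that is computable from every $(2n-1)$-generic set has a $\dz n$-computable copy. Thus the doubling of jumps in Harrison-Trainor's construction of a structure with non-arithmetic spectrum cannot be avoided by any other method. As an application we show that a structure with a $\Pi_k$ Scott sentence and a non-meager spectrum has a $\dz k$-computable copy, which is optimal up to three jumps.
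\end{abstract}

\maketitle

\section{Introduction}

A countable structure can be hard to compute even though almost every oracle computes it. This is one of the basic differences between structures and sets of natural numbers, and it is measured by the degree spectrum, the set of Turing degrees that compute a copy of the structure. Slaman~\cite{Sla98} and Wehner~\cite{Weh98} showed that the non-zero degrees form a spectrum. The same is true of the non-low$_n$ degrees, by Goncharov, Harizanov, Knight, McCoy, Miller, and Solomon~\cite{GHK05}, and of the non-hyperarithmetic degrees, by Greenberg, Montalb\'an, and Slaman~\cite{GMS13}.

Complements of lower cones turned out to be more delicate. Kalimullin proved that the degrees not below $\mathbf 0'$ form a spectrum~\cite{Kal08a}, and he found a degree whose lower cone cannot be omitted exactly~\cite{Kal08b}. Andrews, Cai, Kalimullin, Lempp, Miller, and Montalb\'an~\cite{ACK16} showed that for $n\geq2$ the degrees not below $\dz n$ do not form a spectrum. So a spectrum that omits $\dz n$ has to omit degrees outside of the cone below $\dz n$ as well.

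For some time it was open whether these additional degrees can be kept arithmetic. Harrison-Trainor~\cite{HT25} showed that they can, and thereby that the non-arithmetic degrees form a spectrum. His tool is an \emph{unfriendly jump inversion}, which exploits the fact that the $n$th back-and-forth relation can be $\Pi^0_{2n}$-complete~\cite{CGH25}. It yields spectra that omit $\dz n$ and contain all degrees not below roughly $\dz{2n}$. Andrews, Gonzalez, and Zhu~\cite{AGZ26} have since extended this kind of inversion to infinite levels.

These results leave the following problem. Given $n$, what is the least $m$ such that some spectrum omits $\dz n$ and contains every degree not below $\dz m$? The lower bound from~\cite{ACK16} is $n+1$, and we are not aware of a better one in the literature. In particular, the factor $2$ in~\cite{HT25} might have been a feature of the method.

In this article we solve the problem for all finite $n\geq 1$: the least such $m$ is $2n-1$ (Theorem~\ref{thm:main}). Our main contribution is the lower bound. We show that a structure that is computable from every $(2n-1)$-generic set has a $\dz n$-computable copy (Theorem~\ref{thm:halving} and Corollary~\ref{cor:generic}). The obvious bound here is $\dz{2n-1}$, the complexity of such a generic, so about half of the jumps can be removed. No assumption on the structure is needed, and it may have any Scott rank. The matching upper bound (Theorem~\ref{thm:upper}) is a combination of two known ingredients, Kalimullin's family and Harrison-Trainor's coding. We prove both in the form we need, since the exact levels matter.

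The proof of the lower bound has two parts. First, we define back-and-forth relations between Cohen conditions rather than between structures. This is an instance of the definability of forcing, as in~\cite{Vau74,AKMS89,Chi90}; structures given by generic oracles are also studied in~\cite{KMS16}. Second, we build a generic set together with copies of the structures it computes, and lower the complexity of these copies one jump at a time. The case of two jumps is close to the argument in~\cite{ACK16}. The iteration follows the tradition of Ash's $\alpha$-systems and of the method of workers~\cite{AK00,Kni90}, and we borrow the language of Montalb\'an's game metatheorem~\cite{Mon26}. The usual metatheorems ask for computably enumerable back-and-forth relations, which we do not have. Instead, the worker with oracle $\zj{n+i}$ uses the relation of level $i+1$, which is $\Pi^0_{2i+2}$. He can do so as long as $i\leq n-2$, and this is where the number $2n-1$ comes from.

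As an application we bound the complexity of a structure with a large spectrum in terms of its Scott sentence. If the spectrum is non-meager and the structure has a $\Pi_k$ Scott sentence, then it has a $\dz k$-computable copy (Theorem~\ref{thm:scott}).

\section{Preliminaries}

\subsection{Spectra and families}
Our structures are countably infinite and have computable relational vocabularies. A set $X$ \emph{computes} $\A$ if it computes the atomic diagram of a copy of $\A$ with universe $\omega$. The \emph{spectrum} of $\A$ is the collection of degrees of such sets. We call it non-meager if the collection of these sets is non-meager in $2^\omega$. The examples in Section~\ref{sec:upper} have infinite vocabularies, but the standard coding~\cite{HKSS02} turns them into graphs with the same spectra.

A \emph{family} is a non-empty countable collection of subsets of $\omega$. It is \emph{$C$-enumerable} if it is the collection of columns of a $C$-c.e.\ subset of $\omega^2$. Repetitions are allowed.

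\subsection{Generic sets}
We write $\sigma\subseteq\tau$ for extension of binary strings, and $\sigma\prec G$ if $\sigma$ is an initial segment of $G$. A set $G$ is \emph{$1$-generic relative to $Y$} if for every $Y$-c.e.\ set $W$ of strings, some initial segment of $G$ is in $W$ or has no extension in $W$. In that case $G\not\leq_T Y$. For $k\geq1$, a set is \emph{$k$-generic} if it is $1$-generic relative to $\zj{k-1}$. We need the following well-known fact about pairs.

\begin{lemma}\label{lem:pairs}
Let $G$ be $1$-generic relative to $Y$, let $H$ be $1$-generic relative to $Y\oplus G$, and let $W$ be a $Y$-c.e.\ set of pairs of strings. Then there are $\sigma\prec G$ and $\tau\prec H$ such that $(\sigma,\tau)$ is in $W$ or has no extension in $W$.
\end{lemma}
\begin{proof}
Suppose that no pair of initial segments is in $W$. Then no initial segment of $H$ is in the $(Y\oplus G)$-c.e.\ set $\{\tau':\exists\sigma'\prec G\ (\sigma',\tau')\in W\}$. So some $\tau\prec H$ has no extension in this set. It follows that no initial segment of $G$ is in the $Y$-c.e.\ set $\{\sigma':\exists\tau'\supseteq\tau\ (\sigma',\tau')\in W\}$. Take $\sigma\prec G$ with no extension in it.
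\end{proof}

\subsection{Forcing back-and-forth equivalence}
Fix a vocabulary. We read the output of a Turing functional $\Phi_e$ as an atomic diagram, and write $\A_e^X$ for the structure on $\omega$ given by $\Phi_e^X$, if there is one. All tuples are without repetitions. The \emph{finite diagram} of a tuple of length $l$ lists the truth values of the atomic formulas in $x_0,\dots,x_{l-1}$ that use one of the first $l$ relation symbols.

A \emph{node} is a triple $p=(e,\sigma,\bar a)$ consisting of an index, a binary string, and a tuple of numbers. It is a \emph{root} if $\bar a$ is empty. A node $q=(e,\rho,\bar b)$ with the same index is an \emph{extension} of $p$, written $q\supseteq p$, if $\rho$ extends $\sigma$ and $\bar b$ extends $\bar a$. If moreover $\bar b=\bar a$, we call $q$ a \emph{refinement} of $p$ and write $q=p[\rho]$. If $\Phi_e^\sigma$ determines the finite diagram of $\bar a$ within $|\sigma|$ steps, we denote this diagram by $D(p)$. Otherwise $D(p)$ is undefined.

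\begin{definition}\label{def:sim}
For nodes $p$ and $q$ with tuples of the same length, but possibly different indices, define $p\sim_i q$ by induction on $i\in\omega$.
\begin{enumerate}
\item $p\sim_0 q$ if $D(p)$ and $D(q)$ are defined and equal.
\item $p\sim_{i+1}q$ if $p\sim_i q$ and the following holds, both as stated and with $p$ and $q$ exchanged. For every extension $p'$ of $p$ and every refinement $q'$ of $q$, there are a refinement $p''$ of $p'$ and an extension $q''$ of $q'$ with $p''\sim_i q''$.
\end{enumerate}
A node $p$ is \emph{$i$-decided} if $p\sim_i p$. For arbitrary nodes $w$ and $u$, we write $w\preceq_i u$ if $u^*\sim_i u$ for some extension $u^*$ of $w$.
\end{definition}

\begin{lemma}\label{lem:basic}
The following hold for every $i$.
\begin{enumerate}
\item The relation $\sim_0$ is computable, and $\sim_i$ is $\Pi^0_{2i}$.
\item If $p\sim_i q$, then this remains true after refining $p$ and $q$.
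\item The relation $\sim_i$ is symmetric and transitive. In particular, if $p\sim_i q$, then $p$ and $q$ are $i$-decided.
\item If $p$ is $(i+1)$-decided, then every extension of $p$ has an $i$-decided refinement.
\item If $w'\preceq_i u$, and either $w\subseteq w'$ or $w\sim_{i+1}w'$, then $w\preceq_i u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1), (2), and symmetry are immediate by induction. For transitivity, suppose that $p\sim_{i+1}q\sim_{i+1}r$. Let $p'$ be an extension of $p$ and let $r'$ be a refinement of $r$. Choose a refinement $p''$ of $p'$ and $q''\supseteq q$ with $p''\sim_i q''$. Then choose a refinement $q'''$ of $q''$ and $r''\supseteq r'$ with $q'''\sim_i r''$. By (2) and the induction hypothesis, $p''\sim_i r''$. The other direction is symmetric.

Item (4) follows from (3) and the definition of $p\sim_{i+1}p$. In (5), the case $w\subseteq w'$ is trivial. So let $w\sim_{i+1}w'$, and let $u^*\supseteq w'$ satisfy $u^*\sim_i u$. There are a refinement $u^{**}$ of $u^*$ and an extension $v$ of $w$ with $v\sim_i u^{**}$. By (2) and (3), $v\sim_i u$.
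\end{proof}

The next lemma says that a structure which is computed by two mutually generic sets has all of its tuples decided.

\begin{lemma}\label{lem:decided}
Let $Y\geq_T\zj{2j}$. Let $G$ be $1$-generic relative to $Y$, let $H$ be $1$-generic relative to $Y\oplus G$, and suppose that $\A_e^G\cong\A_{d}^H$. Then for every tuple $\bar a$ there is $\sigma\prec G$ such that $(e,\sigma,\bar a)$ is $j$-decided.
\end{lemma}
\begin{proof}
Let $f\colon\A_e^G\to\A_d^H$ be an isomorphism. We show by induction on $i\leq j$ that for every $\bar a$ there are $\sigma\prec G$ and $\tau\prec H$ with
\[(e,\sigma,\bar a)\sim_i(d,\tau,f(\bar a)).\]
This suffices by Lemma~\ref{lem:basic}(3). The case $i=0$ is clear.

Assume the claim for some $i<j$, and fix $\bar a$. Let $W$ be the set of pairs $(\sigma',\tau')$ for which one of the following holds:
\begin{itemize}
\item for some $\bar c$, there are no $\sigma''\supseteq\sigma'$, $\tau''\supseteq\tau'$, and $\bar b$ such that $(e,\sigma'',\bar a\bar c)\sim_i(d,\tau'',f(\bar a)\bar b)$;
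\item for some $\bar b$, there are no $\sigma''\supseteq\sigma'$, $\tau''\supseteq\tau'$, and $\bar c$ satisfying the same relation.
\end{itemize}
The set $W$ is $\Sigma^0_{2i+2}$, hence $Y$-c.e. Apply the induction hypothesis to $\bar a\bar c$ in the first case and to $\bar af^{-1}(\bar b)$ in the second. It shows that no pair of initial segments of $G$ and $H$ is in $W$. By Lemma~\ref{lem:pairs}, some such pair $(\sigma,\tau)$ has no extension in $W$. After lengthening it we also have $(e,\sigma,\bar a)\sim_i(d,\tau,f(\bar a))$. These two facts together say that $(e,\sigma,\bar a)\sim_{i+1}(d,\tau,f(\bar a))$.
\end{proof}

\section{The halving theorem}

We build copies of many structures at once by playing a game. One player may replace a node by an equivalent one, and the other player adds new elements.

\begin{definition}\label{def:game}
The game $\Gamma_i$ is played in $\omega$ rounds by the \emph{engineer} and the \emph{extender}. At any time every root $r$ has a \emph{current node}, which initially is $r$ itself. A round consists of two moves.
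\begin{enumerate}
\item The engineer plays a pair $(r,p)$. Here $r$ is an $(i+1)$-decided root, $p\supseteq r$, and $p\sim_i u$, where $u$ is the current node of $r$.
\item The extender plays an $i$-decided node $q\supseteq p$ whose tuple contains the least number missing from the tuple of $p$. It becomes the current node of $r$.
\end{enumerate}
A \emph{strategy} for the engineer is a partial function that provides a legal move in every position reached by following it against legal moves of the extender.
\end{definition}

By Lemma~\ref{lem:basic}(4) the extender always has a legal move. Suppose that a root $r$ is used in infinitely many rounds. In each of them $D(u)=D(p)\subseteq D(q)$, and the tuple gets longer. So the finite diagrams of the successive current nodes of $r$ have as their union the atomic diagram of a structure on $\omega$. We call it the \emph{limit} $\LL_r$ of the play at $r$. It is computable from the play.

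\subsection*{Removing one jump}
A strategy that preserves one more level of equivalence can be simulated with one jump less.

\begin{lemma}[Descent]\label{lem:descent}
Let $Y\geq_T\zj{2i+2}$, and let $S$ be a $Y'$-computable strategy for the engineer in $\Gamma_{i+1}$. Then the engineer has a $Y$-computable strategy $S^-$ in $\Gamma_i$ with the following property. For every play following $S^-$ there is a play following $S$ such that each root used infinitely often in the latter play is used infinitely often in the former, and has the same limit in both.
\end{lemma}
\begin{proof}
Notice that $Y$ computes $\sim_i$ and $\sim_{i+1}$. Fix a total $Y$-computable approximation $S_s$ such that $S(h)=\lim_s S_s(h)$ whenever $S(h)$ is defined. For a node $v$, let $\hat v$ be the $(i+1)$-decided refinement of $v$ with the least code, if there is one.

We refer to the play of $\Gamma_i$ as the real play, and write $u(r)$ for the current node of $r$ in it. The engineer keeps a list
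\[(r_0,p_0,v_0),\dots,(r_{l-1},p_{l-1},v_{l-1}),\]
which is initially empty. For $t\leq l$ put
\[h_t=\big((r_0,p_0,\hat v_0),\dots,(r_{t-1},p_{t-1},\hat v_{t-1})\big),\]
provided that $\hat v_0,\dots,\hat v_{t-1}$ exist. This is his guess at the first $t$ rounds of a play of $\Gamma_{i+1}$. Let $w_t(r)$ be the last $\hat v_{t'}$ with $t'<t$ and $r_{t'}=r$, or $r$ if there is none. He maintains two conditions.
\begin{itemize}
\item[(a)] For $t<l$, the sequence $h_t$ exists, $r_t$ is an $(i+1)$-decided root, $r_t\subseteq p_t\subseteq v_t$, and $p_t\sim_{i+1}w_t(r_t)$. Moreover, $v_t$ is a move of the real extender for $r_t$, and its tuple contains the least number missing from that of $p_t$.
\item[(b)] Whenever $h_t$ exists and $r$ is an $(i+1)$-decided root, $w_t(r)\preceq_i u(r)$.
\end{itemize}
Both hold at the beginning.

\emph{The strategy.} Given a stage $s$, let $t$ be the least number below $l$ with $S_s(h_t)\neq(r_t,p_t)$, and let $t=l$ if there is none. Call $s$ \emph{suitable} if $\hat v_0,\dots,\hat v_{t-1}$ exist and have codes below $s$, and $S_s(h_t)$ is a pair $(r,p)$ such that $r$ is an $(i+1)$-decided root, $p\supseteq r$, and $p\sim_{i+1}w_t(r)$. Suitability is decidable in $Y$.

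To make a move, the engineer finds the least suitable stage beyond those he has used before. Let $t$ and $(r,p)$ be as above. By (b) and Lemma~\ref{lem:basic}(5) we have $p\preceq_i u(r)$. So he can find $p^-\supseteq p$ with $p^-\sim_i u(r)$. He plays $(r,p^-)$, which is legal, and receives an answer $v$. He then keeps the first $t$ entries of the list, deletes the others, and appends $(r,p,v)$.

Condition (a) is preserved. For its last part, note that $v$ contains all numbers up to the least one missing from $p^-$, and that $p^-$ extends $p$. Condition (b) is unaffected for roots other than $r$. For $r$ we now have $u(r)=v$. Clearly $p\preceq_i v$, and $\hat v\preceq_i v$ if $\hat v$ exists. By (a), each earlier node $w_{t'}(r)$ is connected to $p$ by a finite chain of extensions and $\sim_{i+1}$-equivalences. So $w_{t'}(r)\preceq_i v$ by Lemma~\ref{lem:basic}(5).

\emph{A suitable stage exists.} Suppose that $t<l$, that $h_t$ is a legal position following $S$, and that $(r_t,p_t)=S(h_t)$. Then $r_t$ is $(i+2)$-decided, so $\hat v_t$ exists by Lemma~\ref{lem:basic}(4). By (a) it is a legal answer in $\Gamma_{i+1}$. Hence $h_{t+1}$ is again a legal position following $S$. It follows that there is $t\leq l$ such that $h_t$ is a legal position following $S$, and either $t=l$ or $S(h_t)\neq(r_t,p_t)$. Every sufficiently large $s$ selects this $t$ and is suitable.

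\emph{The list converges.} Suppose that from some move on the first $t$ entries do not change and $h_t$ is a legal position following $S$. Eventually all stages $s$ that are used satisfy $S_s(h_{t'})=S(h_{t'})$ for all $t'\leq t$. After one move at such a stage, the entry with number $t$ is present and $(r_t,p_t)=S(h_t)$. This entry is never deleted, and $h_{t+1}$ is a legal position following $S$ by the previous paragraph.

So the final entries give an infinite play of $\Gamma_{i+1}$ following $S$. Each final $v_t$ is a move of the real extender for $r_t$, and $D(\hat v_t)=D(v_t)$. Thus a root used infinitely often in this play is used infinitely often in the real play, and has the same limit there.
\end{proof}

\subsection*{Building the generic}
We now describe the strategy from which the descent starts. We do not know in advance which functional will compute the given structure from our generic, so all functionals have to be handled simultaneously.

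\begin{lemma}\label{lem:top}
Let $Y\geq_T\zj{2k+2}$. The engineer has a $Y$-computable strategy in $\Gamma_k$ such that for every play following it there is a set $G$, $1$-generic relative to $Y$, with the following property. Suppose that $\A_e^G$ is a structure and that for every $\bar a$ there is $\sigma\prec G$ with $(e,\sigma,\bar a)$ being $(k+1)$-decided. Then some root $r$ is used infinitely often and $\LL_r\cong\A_e^G$.
\end{lemma}
\begin{proof}
The oracle $Y$ computes $\sim_k$ and $\sim_{k+1}$. Again $u(r)$ denotes the current node of $r$. Let $e^*$ be the index of a functional that ignores its oracle and outputs a fixed computable structure. An easy induction shows that $r^*=(e^*,\nil,\nil)$ is $i$-decided for all $i$. We reserve $r^*$ for waiting moves. Computably assign a root $r_t\neq r^*$ to each odd number $t$, so that every root other than $r^*$ is assigned to infinitely many $t$.

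The engineer keeps a finite list of \emph{steps} $0,\dots,l-1$ and strings $\nil=\gamma_0\subseteq\dots\subseteq\gamma_l$. Each step is \emph{open} or \emph{closed}. An open step may have \emph{witnesses}, and some closed steps carry a node called an \emph{anchor}. Stage $s$ has three parts.

\emph{Waiting.} The engineer plays $(r^*,u(r^*))$. This ensures that he makes infinitely many moves.

\emph{Closing.} If an $s$-step search finds a witness for an open step, he takes the least such step $t$ and a witness $\rho$ found for it. He deletes all later steps, resets $\gamma_{t+1}=\rho$, and closes step $t$. If $t$ is odd, the node $q_t[\rho]$ becomes an anchor for $r_t$, where $q_t$ is defined below.

\emph{Appending.} He appends a new step. Let $t$ be its number.
\begin{itemize}
\item If $t=2d$, then $\gamma_{t+1}=\gamma_t{}^\frown0$ and the step is open. Its witnesses are the extensions of $\gamma_{t+1}$ in the $d$th $Y$-c.e.\ set of strings.
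\item Let $t$ be odd and $r=r_t$. Suppose that $r$ is not $(k+1)$-decided, or that its string is not an initial segment of $\gamma_t$, or that the list contains an open step for $r$. Then the step is \emph{idle}: it is closed, it has no anchor, and $\gamma_{t+1}=\gamma_t$.
\item Otherwise, let $w$ be the last anchor for $r$ in the list, or $w=r$ if there is none. The engineer finds $p\supseteq w[\gamma_t]$ with $p\sim_k u(r)$ and plays $(r,p)$. Let $q_t$ be the answer and let $\gamma_{t+1}$ be its string. The step is open. Its witnesses are the strings $\rho\supseteq\gamma_{t+1}$ such that $q_t[\rho]$ is $(k+1)$-decided.
\end{itemize}

We have to check that $p$ exists. The anchors for $r$ in the list form a chain under extension, and we claim that each of them satisfies $w\preceq_k u(r)$ at all times. While a step $t$ for $r$ is open, every later step for $r$ is idle, and so $u(r)=q_t$. Hence the claim holds for $q_t[\rho]$ when it becomes an anchor. When a new move is made for $r$, the new current node extends all anchors for $r$ in the list, so the claim is preserved. Also $r\preceq_k u(r)$, since $u(r)$ is a $k$-decided extension of $r$. Now the node $w$ in the last case is $(k+1)$-decided, so $w[\gamma_t]\sim_{k+1}w$. Lemma~\ref{lem:basic}(5) gives $w[\gamma_t]\preceq_k u(r)$, as required.

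Once the steps below $t$ have stopped changing, step $t$ is appended for the last time, and after that it changes at most once. So every step has a final state, and a step that remains open has no witness. Let $G$ be the union of the final strings $\gamma_t$. The even steps ensure that $G$ is infinite as a sequence and $1$-generic relative to $Y$.

Let $e$ be as in the statement. Choose a non-empty $\sigma\prec G$ such that $r=(e,\sigma,\nil)$ is $(k+1)$-decided. No step $t$ for $r$ remains open, because the string of $q_t$ would be an initial segment of $G$, and a longer initial segment of $G$ would be a witness. When a step is appended for the last time, all earlier steps are in their final states. Therefore only finitely many final steps for $r$ are idle, and there are infinitely many final anchors for $r$.

These anchors form a chain, and their strings are initial segments of $G$. By the rule for the extender, each of their tuples contains the least number missing from the previous one. So the union of the tuples is a bijection $f\colon\omega\to\omega$. Each anchor has the same finite diagram as the move $q_t$ that it refines. Hence $f$ is an isomorphism from $\LL_r$ to $\A_e^G$.
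\end{proof}

\begin{theorem}[Halving Theorem]\label{thm:halving}
Let $n\geq2$ and $Z\geq_T\zj n$. If $\A$ is computed by every set that is $1$-generic relative to $Z^{(n-2)}$, then $\A$ is computed by $Z$.
\end{theorem}
\begin{proof}
Put $k=n-2$ and $Y=Z^{(k)}$. For every $i\leq k$ we have
\[Z^{(i)}\geq_T\zj{n+i}\geq_T\zj{2i+2}.\]
Let $S_k$ be the $Y$-computable strategy in $\Gamma_k$ given by Lemma~\ref{lem:top}. For $i=k-1,\dots,0$, Lemma~\ref{lem:descent} gives a $Z^{(i)}$-computable strategy $S_i=S_{i+1}^-$ in $\Gamma_i$.

In $\Gamma_0$ the extender can play computably: he adds the least missing number and searches for a $0$-decided refinement. Playing $S_0$ against him gives a $Z$-computable play, all of whose limits are $Z$-computable. Going back up through Lemma~\ref{lem:descent}, we obtain a play following $S_k$ all of whose limits are $Z$-computable. Let $G$ be the set that Lemma~\ref{lem:top} associates with this play.

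Choose $H$ to be $1$-generic relative to $Y\oplus G$. Both $G$ and $H$ are $1$-generic relative to $Y$, so there are $e$ and $d$ with $\A_e^G\cong\A\cong\A_d^H$. By Lemma~\ref{lem:decided} with $j=k+1$, the index $e$ satisfies the assumption in Lemma~\ref{lem:top}. So $\A$ is isomorphic to one of the limits.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $n\geq1$. A structure that is computed by every $(2n-1)$-generic set has a $\dz n$-computable copy.
\end{corollary}
\begin{proof}
For $n\geq2$ take $Z=\zj n$ in Theorem~\ref{thm:halving}. For $n=1$ use a $1$-generic set below $\emptyset'$.
\end{proof}

\section{Structures that meet the bound}\label{sec:upper}

We start with a relativized version of Kalimullin's theorem~\cite{Kal08a} on the degrees not below $\mathbf 0'$.

\begin{lemma}\label{lem:family}
For every $Y$ there is a family that is not $Y'$-enumerable, but is $C$-enumerable for every $C\geq_T Y$ with $C\not\leq_T Y'$.
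\end{lemma}
\begin{proof}
Let $A_e$ be the $e$th $Y'$-c.e.\ set, and put
\[\F_e=\{V\text{ finite}:A_e\not\subseteq V\}\cup\{V\text{ cofinite}:V\not\subseteq A_e\}.\]
Then $\F_e$ is non-empty and $A_e\notin\F_e$. Let $\F=\{\{e\}\oplus V:e\in\omega,\ V\in\F_e\}$. From a $Y'$-enumeration of $\F$ we would get a computable function $g$ with $A_{g(e)}\in\F_e$ for all $e$. This contradicts the recursion theorem.

Now let $C\geq_T Y$ and $C\not\leq_T Y'$. We enumerate $\F_e$ from $C$, uniformly in $e$. Since $A_e$ is $\Sigma^0_2(Y)$, we can $Y$-computably hand out \emph{chips} to numbers, in stages, so that $v\in A_e$ if and only if $v$ receives only finitely many chips.

We first describe a \emph{completion procedure}. Given $N$ and $F\subseteq[0,2N)$, it enumerates a member $V$ of $\F_e$ with $V\cap[0,2N)=F$. The procedure keeps markers $n_0<\dots<n_d$, starting with $d=0$ and $n_0=N$. Write $v_x=2n_x+C(x)$ and $v_x^*=2n_x+1-C(x)$. At any time, the set enumerated so far is
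\[F\cup\big([2N,2n_d+1]\setminus\{v_0^*,\dots,v_d^*\}\big).\]
At stage $s\geq1$ it acts as follows.
\begin{enumerate}
\item If some $v_x$ with $x<d$ receives a chip, take the least such $x$, discard all markers after $n_x$, and set $n_{x+1}=N+s$.
\item Otherwise, if each of $v_0^*,\dots,v_d^*$ has received more than $d$ chips so far, add a marker $n_{d+1}=N+s$.
\end{enumerate}
The displayed set only grows. Let $V$ be its union.

Suppose that every marker settles. Then each final $v_x$ is in $A_e$ by (1). Each final $v_x^*$ is outside of $A_e$, because (2) is applied with arbitrarily large $d$ after $n_x$ has settled. The stage-by-stage behavior of $n_0,\dots,n_x$ is computable from $Y$ and $C\res x$. So, given $C\res x$, the oracle $Y'$ computes the final value of $n_x$. It then finds $C(x)$ by waiting for one of $2n_x$ and $2n_x+1$ to enter $A_e$. Thus $C\leq_T Y'$, a contradiction.

So there is $x$ such that $n_0,\dots,n_x$ settle and $n_{x+1}$ does not. If $d=x$ from some stage on, then $V$ is finite. As (2) no longer applies, some $v_y^*$ with $y\leq x$ lies in $A_e\setminus V$. Otherwise $n_{x+1}$ is reset infinitely often by (1). Then $V$ is cofinite and $v_x\in V\setminus A_e$. In both cases $V\in\F_e$.

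The enumeration of $\F_e$ has columns of two kinds.
\begin{itemize}
\item For each finite $F$, each $v\notin F$, and each $t$, enumerate $F$. If $v$ ever receives more than $t$ chips, run the completion procedure on $F$.
\item For each $N$, each $F\subseteq[0,2N)$, and each $v\in F$, run the completion procedure on $N$ and $F$. Whenever $v$ receives a chip, stop the current run. Choose a new $N'$ such that $2N'$ exceeds the stage and all numbers used so far, enumerate $[2N,2N')$, and start a new run on $N'$ and $F\cup[2N,2N')$.
\end{itemize}
A column of the first kind is an output of the completion procedure, or it is $F$ and $v\in A_e\setminus F$. A column of the second kind is such an output, or it is $F\cup[2N,\infty)$ and $v\notin A_e$. So all columns are in $\F_e$. Every finite member of $\F_e$ occurs as a column of the first kind, and every cofinite member as a column of the second kind.
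\end{proof}

Next we need a way of writing a bit into a structure so that $2j$ unrelativized jumps can be used in writing it, while an oracle $\zj n$ with $n\geq j$ needs only $j$ jumps to read it. This is the idea of the unfriendly jump inversion of~\cite{HT25}; see also~\cite{CGH25,AGZ26}.

We define non-isomorphic structures $\T_j$ and $\N_j$ by induction on $j$. The structures $\T_0$ and $\N_0$ are infinite sets with one unary relation, which is infinite and co-infinite in $\T_0$ and empty in $\N_0$.

Suppose that $\T_j$ and $\N_j$ have been defined. For $V\subseteq\omega$, let $\SSS_j(V)$ be a disjoint union of \emph{parts}, one for each $v\in\omega$ and each marked by its own new unary relation. The $v$th part is a copy of $\T_j$ if $v\in V$, and a copy of $\N_j$ otherwise. For a family $\F$, let $\SSS_j(\F)$ consist of infinitely many copies of $\SSS_j(V)$ for each $V\in\F$, placed on the classes of a new equivalence relation. We say that such a class \emph{codes} $V$.

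Let $K_j=\zj{2j+1}$, and let $\HH_j$ be the family of all $\zj{2j}$-c.e.\ proper supersets of $K_j$. Put
\[\N_{j+1}=\SSS_j(\HH_j),\qquad \T_{j+1}=\SSS_j(\HH_j\cup\{K_j\}).\]
Notice that $\HH_j$ is $\zj{2j}$-enumerable. Indeed, for each $\zj{2j}$-c.e.\ set $W$ and each $a$, enumerate $K_j\cup W\cup\{a\}$, and enumerate all of $\omega$ if $a$ enters $K_j$.

\begin{lemma}\label{lem:coding}
The following hold for every $j$.
\begin{enumerate}
\item If $V$ is c.e.\ in $X\oplus\zj{2j}$, then there is a uniformly $X$-computable sequence $(\B_v)$ such that $\B_v\cong\T_j$ for $v\in V$ and $\B_v\cong\N_j$ for $v\notin V$.
\item If $n\geq j$ and $(\B_v)$ is a uniformly $\zj n$-computable sequence of copies of $\T_j$ and $\N_j$, then $\{v:\B_v\cong\T_j\}$ is c.e.\ in $\zj{n+j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $j=0$ is clear. Assume the lemma for $j$.

(1) Let $V$ be c.e.\ in $X\oplus\zj{2j+2}$. Since $K_j$ is $\Sigma^0_{2j+1}$-complete, there is a computable function $g$ such that
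\[v\in V\iff\exists\sigma\prec X\ \exists x\ \forall y\ \ g(v,\sigma,x,y)\in K_j.\]
Put $U_{v,\sigma,x}=K_j\cup\{g(v,\sigma,x,y):y\in\omega\}$. Each of these sets is equal to $K_j$ or belongs to $\HH_j$. Hence the family
\[\HH_j\cup\{U_{v,\sigma,x}:\sigma\prec X,\ x\in\omega\}\]
is $\HH_j\cup\{K_j\}$ if $v\in V$, and it is $\HH_j$ otherwise. These families are $(X\oplus\zj{2j})$-enumerable, uniformly in $v$. Apply (1) for $j$ to this enumeration, viewed as a set of triples. Assembling the resulting parts, with every column repeated infinitely often, gives the structures $\B_v$.

(2) Let $n\geq j+1$. With the oracle $\zj n$ we can list the classes of each $\B_v$ and separate them into their parts. By (2) for $j$, the sets $U_{v,x}$ coded by the $x$th class of $\B_v$ are uniformly c.e.\ in $\zj{n+j}$. We have $\B_v\cong\T_{j+1}$ if and only if $U_{v,x}\subseteq K_j$ for some $x$. As $K_j\leq_T\zj{n+j}$, this condition is $\Sigma^0_2$ relative to $\zj{n+j}$.
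\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\geq1$ there is a structure $\M_n$ that has no $\dz n$-computable copy but is computed by every $X\not\leq_T\zj{2n-1}$.
\end{theorem}
\begin{proof}
Let $\F$ be the family given by Lemma~\ref{lem:family} for $Y=\zj{2n-2}$, and put $\M_n=\SSS_{n-1}(\F)$. If $X\not\leq_T Y'$, then $\F$ is $(X\oplus Y)$-enumerable, so $X$ computes $\M_n$ by Lemma~\ref{lem:coding}(1). If $\zj n$ computed $\M_n$, then $\F$ would be $\zj{2n-1}$-enumerable by Lemma~\ref{lem:coding}(2). This contradicts the choice of $\F$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $m\geq0$. The following are equivalent.
\begin{enumerate}
\item Some degree spectrum omits $\dz n$ and contains every degree not below $\dz m$.
\item $m\geq2n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:upper} shows that (2) implies (1). If $m\leq2n-2$, then no $(2n-1)$-generic set is computable from $\zj m$. So by Corollary~\ref{cor:generic}, a spectrum that contains every degree not below $\dz m$ also contains $\dz n$.
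\end{proof}

The same two results give the exact bound for each level of genericity.

\begin{corollary}
Let $k\geq1$ and $n=\lfloor k/2\rfloor$. Every structure that is computed by all $k$-generic sets has a $\dz{n+1}$-computable copy, and some such structure has no $\dz n$-computable copy.
\end{corollary}
\begin{proof}
Every $(2n+1)$-generic set is $k$-generic, so the first claim follows from Corollary~\ref{cor:generic}. For the second claim use $\M_n$ if $n\geq1$, and the Slaman--Wehner structure if $n=0$.
\end{proof}

\section{An application}

We close by relating the complexity of a structure with a large spectrum to the complexity of its description in $L_{\omega_1\omega}$. The Scott sentences in this section are not assumed to be computable.

Write $(\A,\bar a)\approx_0(\B,\bar b)$ if the two tuples have the same finite diagram. Write $(\A,\bar a)\approx_{i+1}(\B,\bar b)$ if every extension of either tuple is $\approx_i$-equivalent to some extension of the other. By Karp's theorem (see~\cite{AK00,Mon26}), if $k\geq1$ and $\A\approx_k\B$, then $\A$ and $\B$ satisfy the same $\Pi_k$ sentences.

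\begin{theorem}\label{thm:scott}
Let $k\geq1$. If $\A$ has a $\Pi_k$ Scott sentence and a non-meager spectrum, then $\A$ has a $\dz k$-computable copy. On the other hand, for $k\geq4$ there is a structure with a $\Pi_k$ Scott sentence and a co-countable spectrum that has no $\dz{k-3}$-computable copy.
\end{theorem}
\begin{proof}
For some $e$ the Borel set $\{X:\A_e^X\cong\A\}$ is non-meager. So it is comeager among the extensions of some string. Apply Lemma~\ref{lem:decided}, with $j=k$, to two sufficiently generic members of this set that extend the string. We get $\sigma$ such that the root $r=(e,\sigma,\nil)$ is $k$-decided and $\A_e^X\cong\A$ for comeager many $X\succ\sigma$.

Put $Y=\zj{2k-2}$, and let $G\succ\sigma$ be $1$-generic relative to $Y$. By Lemma~\ref{lem:basic}(4) and genericity, $\A_e^G$ is a structure. Choose $H\succ\sigma$ such that $H$ is $1$-generic relative to $Y\oplus G$ and $\A_e^H\cong\A$. We claim that for $i\leq k$, $\rho\prec G$, and $\tau\prec H$,
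\[(e,\rho,\bar a)\sim_i(e,\tau,\bar b)\implies(\A_e^G,\bar a)\approx_i(\A_e^H,\bar b).\]
This is clear for $i=0$. Suppose that $i<k$ and $(e,\rho,\bar a)\sim_{i+1}(e,\tau,\bar b)$, and let $\bar a\bar c$ extend $\bar a$. Consider the set of pairs $(\rho',\tau')$ such that $(e,\rho',\bar a\bar c)\sim_i(e,\tau',\bar b\bar d)$ for some $\bar d$. It is $Y$-c.e., and every extension of $(\rho,\tau)$ has a further extension in it. By Lemma~\ref{lem:pairs} it contains a pair of initial segments of $G$ and $H$, and the induction hypothesis applies. Extensions of $\bar b$ are treated in the same way. This proves the claim.

Since $r\sim_k r$, we get $\A_e^G\approx_k\A_e^H$, and therefore $\A_e^G\cong\A$. Every $(2k-1)$-generic set differs only finitely from one that extends $\sigma$. So all $(2k-1)$-generic sets compute $\A$, and Corollary~\ref{cor:generic} gives the first assertion.

For the second assertion it is enough to show that $\M_n$ has a $\Pi_{n+3}$ Scott sentence. There is a $\Sigma_{j+1}$ sentence $\theta_j$ that is true in $\T_j$ and false in $\N_j$. Indeed, let $\theta_0$ say that the unary relation is non-empty, and let $\theta_{j+1}$ say that in some class the $v$th part fails $\theta_j$ for all $v\notin K_j$.

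Suppose that $\T_j$ and $\N_j$ have $\Pi_{j+3}$ Scott sentences, as they do for $j=0$. Then every structure $\SSS_j(\F)$ is characterized by the following statements.
\begin{itemize}
\item The universe is divided into classes and infinite parts as in the definition. This is $\Pi_2$.
\item Each part satisfies the Scott sentence of $\T_j$ or of $\N_j$, according to whether it satisfies $\theta_j$. This is $\Pi_{j+3}$.
\item Every class codes a member of $\F$, and every member of $\F$ is coded by infinitely many classes. Coding a given set is a $\Pi_{j+2}$ property, so this is $\Pi_{j+4}$.
\end{itemize}
Thus $\SSS_j(\F)$ has a $\Pi_{j+4}$ Scott sentence. This applies to $\T_{j+1}$ and $\N_{j+1}$, which continues the induction, and with $j=n-1$ it applies to $\M_n$.
\end{proof}

We do not know the exact additive constant in Theorem~\ref{thm:scott}.

\end{document}
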